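\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}

\title{Short proofs of the Han--Niles-Weed inequalities\\ for centered vectors and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Niles-Weed proved that the elementary symmetric polynomials of a vector $z\in\C^n$ with $\sum z_j=0$ and $\sum|z_j|^2=n$ satisfy $|e_k(z)|^2\le 24\binom nk$. Their proof uses sublevel-set estimates that come from a Remez inequality. We give a short elementary proof, which lowers the constant from $24$ to $3$. It bounds the Cauchy integrand by $1/(1+(c+L\cos\theta)^2)$, a function that can be integrated exactly. We also give a short proof of their companion inequality for matrices with zero row and column sums, and lower its base from $8e^2$ to $4e$.
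\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. For $z\in\C^n$ and $A\in\C^{n\times n}$, put
\[
e_k(z)=\sum_{\substack{S\subseteq[n]\\|S|=k}}\ \prod_{j\in S}z_j,
\qquad
e_k(A)=\frac1{k!}\sum_{\substack{S,T\subseteq[n]\\|S|=|T|=k}}\per(A_{S,T}),
\]
where $A_{S,T}$ is the submatrix with rows $S$ and columns $T$, and $e_0=1$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\one$ for the all-ones vector. We prove the following two theorems.

\begin{theorem}\label{thm:vector}
Let $z\in\C^n$ satisfy $\sum_j z_j=0$ and $\sum_j|z_j|^2=n$. Then, for $0\le k\le n$,
\[
|e_k(z)|^2\le 3\binom nk .
\]
\end{theorem}

\begin{theorem}\label{thm:matrix}
Let $A\in\C^{n\times n}$ satisfy $A\one=A^\top\one=0$ and $\|A\|_F=n$. Then, for $1\le k\le n$,
\[
|e_k(A)|\le (4e)^k\binom nk .
\]
\end{theorem}

\subsection*{Previous results}

With $24$ in place of $3$ and $8e^2$ in place of $4e$, these are Theorems~1.1 and~1.2 of Han and Niles-Weed~\cite{HN26}, who credit the main ideas of their proofs to the GPT-5.5 Pro model. To our knowledge, theirs are the only previous proofs and the best previous constants.

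Several weaker forms of Theorem~\ref{thm:vector} came earlier; see the account in~\cite{HN26}. The work of Gopalan and Yehudayoff~\cite{GY} and of Tao~\cite{Tao} gives bounds that lose a factor exponential in $k$. Roos~\cite[Lemma~2.2]{Roos} proved that
\[
|e_k(z)|^2\le \frac{n^n}{k^k(n-k)^{n-k}}\qquad(0<k<n),
\]
which loses a factor of order $\sqrt{k(n-k)/n}$. The difficulty in Theorem~\ref{thm:vector} is to remove this factor. For real $z$ it was first removed in~\cite[Theorem~4.3]{HN24}, with constant $10$, by a reduction to vectors that take only two values.

\subsection*{What is new}

Our contribution is the two simpler proofs. The better constants are a by-product, and the constant $3$ also improves on the one known for real vectors.

\paragraph{Vectors.}
As in~\cite{HN24,HN26}, we begin with Cauchy's formula and end with Stirling's. As in~\cite{HN26}, the gain over Roos's bound comes from the slack in the AM--GM inequality. The work lies in estimating the integral in between. For this, \cite{HN26} introduces two auxiliary functions and compares their sublevel sets, bounds the measure of those sets by Ganzburg's Remez inequality~\cite{Ganzburg}, integrates over all levels, and evaluates the resulting integral numerically.

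We replace that whole argument by a pointwise bound. A one-variable inequality (Lemma~\ref{lem:scalar}) and Cauchy--Schwarz show that the integrand is at most $1/(1+(c+L\cos\theta)^2)$, and the integral of this function is a single residue. No Remez inequality, level sets or numerical integration are needed.

\paragraph{Matrices.}
In~\cite{HN26}, $(k!)^2e_k(A)$ is the leading coefficient of a polynomial in the parameter of a Bernoulli distribution. That polynomial is bounded using Hoeffding's lemma, McDiarmid's inequality and two tail integrations. Its leading coefficient is then bounded by Chebyshev's extremal theorem.

We keep the idea of applying $A$ to a bounded random vector, but choose its law so that the generating function of the numbers $k!\,e_k(A)$ is exactly an expectation. Of the tools just listed, only Hoeffding's lemma remains. It is combined with two standard Gaussian integrals.

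\medskip
The two proofs are independent of each other and use no result of~\cite{HN24,HN26}. Besides basic calculus, complex analysis and linear algebra, we use two textbook facts.
\begin{itemize}
\item \emph{Stirling's bounds}~\cite{Robbins}: for every integer $m\ge1$,
\[
\sqrt{2\pi m}\,(m/e)^m\le m!\le e^{1/12}\sqrt{2\pi m}\,(m/e)^m .
\]
\item \emph{Hoeffding's lemma}~\cite{Hoeffding}, for Theorem~\ref{thm:matrix} only: if $X$ is a real random variable with $|X|\le M$, then $\E e^X\le e^{\E X+M^2/2}$.
\end{itemize}

\section{Centered vectors}

\begin{lemma}\label{lem:scalar}
For $y\ge-1$ we have $(1+y)(1+y^2/8)^2\le e^y$.
\end{lemma}

\begin{proof}
The case $y=-1$ is clear. On $(-1,\infty)$, the function $y-\log(1+y)-2\log(1+y^2/8)$ has derivative
\[
\frac{y}{1+y}-\frac{4y}{8+y^2}=\frac{y\,(y-2)^2}{(1+y)(8+y^2)} .
\]
So its minimum is at $y=0$, where it vanishes.
\end{proof}

\begin{lemma}\label{lem:integral}
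For $c\in\R$ and $L>0$ we have
$\displaystyle \frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1+(c+L\cos\theta)^2}\le\frac1{\sqrt{2L}}$.
\end{lemma}

\begin{proof}
Put $\zeta=c-\ii$. The left side is the imaginary part of the classical integral
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\zeta+L\cos\theta}
=\frac1{2\pi\ii}\oint_{|u|=1}\frac{2\,du}{Lu^2+2\zeta u+L}
=\frac{\pm1}{\sqrt{\zeta^2-L^2}} .
\]
(The two poles have product $1$, and they are off the unit circle because $\zeta\notin\R$. So exactly one is inside.) It remains to note that $|\zeta^2-L^2|^2=(c^2+1-L^2)^2+4L^2\ge(2L)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The case $k=0$ is trivial and the case $k=n$ is AM--GM. Let $0<k<n$, and put $p=k/n$ and $q=1-p$.

Multiplying $z$ by a number of modulus one changes neither the hypotheses nor $|e_k(z)|$. So we may assume that $\sum_j z_j^2$ is real and nonnegative. Write $z=a+\ii b$ with $a,b\in\R^n$. Since $\sum_jz_j^2=\|a\|^2-\|b\|^2+2\ii\langle a,b\rangle$ and $\|a\|^2+\|b\|^2=n$, we have
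\begin{equation}\label{eq:rotation}
\langle a,b\rangle=0,\qquad \|a\|^2\ge n/2 .
\end{equation}

The number $\sqrt{p^kq^{n-k}}\,e_k(z)$ is the $k$th Fourier coefficient of
\[
G(\theta)=\prod_{j=1}^n\bigl(\sqrt q+\sqrt p\,e^{\ii\theta}z_j\bigr).
\]
The $j$th factor has squared modulus $1+y_j$, where
\[
y_j=y_j(\theta)=p\,(|z_j|^2-1)+2\sqrt{pq}\,(a_j\cos\theta-b_j\sin\theta).
\]
Thus $y_j\ge-1$, and the hypotheses on $z$ give $\sum_jy_j=0$. By Lemma~\ref{lem:scalar},
\begin{equation}\label{eq:pointwise}
|G(\theta)|=\prod_j\sqrt{1+y_j}\le\prod_j\frac{e^{y_j/2}}{1+y_j^2/8}
=\prod_j\frac{1}{1+y_j^2/8}\le\frac1{1+\|y\|^2/8}.
\end{equation}
By Cauchy--Schwarz and~\eqref{eq:rotation},
\begin{equation}\label{eq:projection}
\frac{\|y\|}{\sqrt8}\ge\frac{|\langle y,a\rangle|}{\sqrt8\,\|a\|}=|c+L\cos\theta|,
\qquad L=\sqrt{\frac{pq}2}\,\|a\|\ge\frac{\sqrt{npq}}2,
\end{equation}
where $c\in\R$ does not depend on $\theta$. Now \eqref{eq:pointwise}, \eqref{eq:projection} and Lemma~\ref{lem:integral} give
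\[
\sqrt{p^kq^{n-k}}\,|e_k(z)|\le\frac1{2\pi}\int_0^{2\pi}|G(\theta)|\,d\theta
\le\frac1{\sqrt{2L}}\le(npq)^{-1/4}.
\]
Squaring and applying Stirling's bounds, we get
\[
|e_k(z)|^2\le\frac{n^{n+1/2}}{k^{k+1/2}(n-k)^{n-k+1/2}}
\le e^{1/6}\sqrt{2\pi}\,\binom nk<3\binom nk .\qedhere
\]
\end{proof}

\section{Centered matrices}

Theorem~\ref{thm:matrix} will follow from Cauchy's estimate and a bound for the generating function.

\begin{proposition}\label{prop:generating}
Let $A\in\C^{n\times n}$ satisfy $A\one=A^\top\one=0$ and $\|A\|_F<1/2$. Then
\[
\Bigl|\sum_{k=0}^nk!\,e_k(A)\Bigr|\le\frac1{1-4\|A\|_F^2}.
\]
\end{proposition}

The proof uses two familiar devices. The first is averaging against a Riesz product to extract the multilinear part of a polynomial. The resulting identity is a relative of Glynn's formula for the permanent~\cite{Glynn}; for a Gaussian representation of the same generating function, see~\cite[Section~3.1]{DW}. The second is Gaussian linearization of a squared norm, as in~\cite{HKZ}.

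\begin{proof}
Let $\xi_j=2e^{\ii\varphi_j}$, where $\varphi_1,\dots,\varphi_n$ are independent with density $(1+\cos\varphi)/(2\pi)$ on $[0,2\pi]$. Then
\[
|\xi_j|=2,\qquad \E\xi_j=1,\qquad \E\xi_j^m=0\quad(m\ge2).
\]
So for $S\subseteq[n]$ and $f\colon S\to[n]$, the expectation of $\prod_{\ell\in S}\xi_{f(\ell)}$ is $1$ if $f$ is injective and $0$ otherwise. Hence
\begin{equation}\label{eq:identity}
\E\prod_{\ell=1}^n\bigl(1+(A\xi)_\ell\bigr)
=\sum_{S\subseteq[n]}\ \sum_{\substack{f\colon S\to[n]\\ \text{injective}}}\ \prod_{\ell\in S}A_{\ell,f(\ell)}
=\sum_{k=0}^nk!\,e_k(A).
\end{equation}

Let $g\in\C^n$ be independent of $\xi$, with its $2n$ real coordinates independent standard Gaussians. Let $s_1,\dots,s_n$ be the singular values of $A$. We claim that
\[
\E\prod_{\ell}\bigl|1+(A\xi)_\ell\bigr|
\overset{\text{(a)}}{\le}\E e^{\|A\xi\|^2/2}
\overset{\text{(b)}}{=}\E e^{\re(g^\top A\xi)}
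\overset{\text{(c)}}{\le}\E e^{2\|A^\top g\|^2}
\overset{\text{(d)}}{=}\prod_j\frac1{1-4s_j^2}.
\]
Together with~\eqref{eq:identity} this proves the proposition, since $\prod_j(1-4s_j^2)\ge1-4\sum_js_j^2=1-4\|A\|_F^2$. The four steps are justified as follows.
\begin{itemize}
\item[(a)] For $u\in\C$ we have $|1+u|^2=1+2\re u+|u|^2\le e^{2\re u+|u|^2}$. Apply this to each $u=(A\xi)_\ell$. The linear terms cancel because $\one^\top A=0$.
\item[(b)] For fixed $\xi$, the variable $\re(g^\top A\xi)$ is a centered Gaussian with variance $\|A\xi\|^2$.
\item[(c)] Fix $g$ and put $v=A^\top g$. Then $\re(g^\top A\xi)=\sum_j\re(v_j\xi_j)$. The summands are independent, and the $j$th has absolute value at most $2|v_j|$. Their means add up to $\re(g^\top A\one)=0$. Apply Hoeffding's lemma to each summand.
\item[(d)] The law of $g$ is unitarily invariant, so $\|A^\top g\|^2$ has the law of $\sum_js_j^2|g_j|^2$. Also $\E e^{t|g_j|^2}=1/(1-2t)$ for $t<1/2$. Take $t=2s_j^2$.\qedhere
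\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Since $e_1(A)=0$, assume that $k\ge2$. Proposition~\ref{prop:generating}, applied to $wA$, shows that the polynomial $\sum_m m!\,e_m(A)w^m$ has modulus at most $2$ on the circle $|w|=1/(\sqrt8\,n)$. By Cauchy's estimate,
\[
k!\,|e_k(A)|\le2(\sqrt8\,n)^k\le(4n)^k .
\]
Since $k!\ge(k/e)^k$ and $(n/k)^k\le\binom nk$, we conclude that $|e_k(A)|\le(4e)^k\binom nk$.
\end{proof}

\paragraph{Remark.}
The applications in~\cite{HN26} to permanents, permutation mixtures and the finite de Finetti theorem use only the statements of the two theorems, so they inherit the new constants. We do not claim that $3$ or $4e$ is optimal. The $n$th roots of unity, with $k=n\ge2$, show that the constant in Theorem~\ref{thm:vector} cannot be less than $1$.

\end{document}
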